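\documentclass[runningheads,envcountsame,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\AP}{\mathit{AP}}
\newcommand{\X}{{\bigcirc}}
\newcommand{\G}{\Box}
\newcommand{\Fp}{\Diamond'}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\V}{\mathbin{\mathcal V}}
\newcommand{\M}{\mathcal M}
\newcommand{\ZW}{\mathbb Z_W}
\newcommand{\blank}{\mathord{\sqcup}}
\newcommand{\hole}{\mathord{\bullet}}
\newcommand{\fm}[1]{\mathit{#1}}
\newcommand{\sharpp}{\textnormal{\#\textsc{P}}}
\newcommand{\sharppspace}{\textnormal{\#\textsc{Pspace}}}
\newcommand{\sharpexptime}{\textnormal{\#\textsc{Exptime}}}
\newcommand{\sharpexpspace}{\textnormal{\#\textsc{Expspace}}}
\newcommand{\sharptwoexptime}{\textnormal{\#\textsc{2Exptime}}}

\begin{document}

\title{The Complexity of Counting Models of Linear-time Temporal Logic, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
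\titlerunning{Counting Models of LTL, Simplified}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Torfah and Zimmermann's classification of the problem of counting bounded models of Linear-time Temporal Logic. For word-models, the problem is $\sharpp$-complete with unary bounds and $\sharppspace$-complete with binary bounds. For tree-models, it is $\sharpexptime$-complete with unary bounds, and $\sharpexpspace$-hard and in $\sharptwoexptime$ with binary bounds. All four lower bounds come from one local rule for computation tables and one cyclic counter, which by itself fixes the shape of the models. By a separate argument we improve the last upper bound to $\sharpexpspace$, which closes the remaining gap.
\end{abstract}

\section{Introduction}

\emph{Model counting} asks how many models a formula has, rather than whether it has one. For Linear-time Temporal Logic (LTL)~\cite{Pnueli77}, the question was raised by Finkbeiner and Torfah~\cite{FT14}, who gave algorithms for safety specifications and two kinds of models of bounded size. \emph{Word-models} are lassos of length~$k$, and their number measures, for instance, how many erroneous executions a system has. \emph{Tree-models} are trees of height~$k$ whose leaves loop back to ancestors, and their number measures how much freedom a specification leaves to an implementation.

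Torfah and Zimmermann~\cite{TZ14,TZ18} located these problems in classes defined by counting the accepting runs of nondeterministic machines:
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
 & $k$ in unary & $k$ in binary\\
\hline
words & $\sharpp$-complete & $\sharppspace$-complete\\
trees & $\sharpexptime$-complete & $\sharpexpspace$-hard, in $\sharptwoexptime$\\
\hline
\end{tabular}
\end{center}
Their upper bounds hold for full LTL. Their lower bounds hold for parsimonious reductions and for formulas whose only temporal operators are next and release. We prove all of this in the same generality.

Much of the work in~\cite{TZ14} goes into forcing models to have the right shape, so that no run is counted twice. For trees with a binary bound, configurations are stored in an unbalanced tree of subtrees, in depth-first order. Nodes carry a leaf address, a depth, a level and a count of right turns, and the targets of the back-edges are computed from these numbers. Three observations make this machinery unnecessary.
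\begin{enumerate}
\item \emph{A counter that wraps around fixes the shape.} If it counts modulo $2^m$, then the length of every cycle in a model is a multiple of $2^m$. For a suitable bound, this forces a word-model to have an empty prefix. It also forces a tree-model to be complete, with every back-edge leading to the root.
\item \emph{One local rule describes the accepting runs.} The reductions differ only in where they store the cells of a computation table and in how they read four of them.
\item \emph{Consecutive nodes in in-order lie on a common branch.} If configurations are stored in in-order, then no back-edge is needed to get from one to the next. Only the number of a tape cell remains to be supplied, and later inputs can do that.
\end{enumerate}
The upper bounds in the table are proved essentially as in~\cite{TZ14}, except that one machine serves both word problems. In addition, we show that counting tree-models with a binary bound is in $\sharpexpspace$. This was left open in~\cite{TZ14,TZ18}, and we know of no later solution. The proof of the bounds in the table does not depend on this addition.

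Several ingredients are well known. Computation tables go back to Cook~\cite{Cook71}, and their description in LTL to Sistla and Clarke~\cite{SC85}. Binary counters, and comparing leaves by returning to the root, already occur in~\cite{TZ14}. Our reduction for trees with a unary bound queries one function at several universally chosen arguments, as dependency quantified Boolean formulas do~\cite{PR79}; see~\cite{FCJST25} for their counting problem. The in-order layout is the recursion tree of Savitch's algorithm~\cite{Savitch70}. Comparing long configurations at a universally chosen position is a standard device in lower bounds for temporal logics, see e.g.~\cite{VS85}. The new upper bound summarizes subtrees in the way that components of hierarchical state machines are summarized~\cite{AY01}. Depth-first guessing is also used in~\cite{GS26} to count trees, without back-edges, that satisfy a modal formula. The only result on LTL that we use without proof is the translation into B\"uchi automata~\cite{VW94}.

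\section{Preliminaries}

LTL formulas are built from a finite set $\AP=I\uplus O$ of input and output propositions, using Boolean connectives, next~$\X$ and until~$\U$. Release is defined by $\alpha\V\beta=\neg(\neg\alpha\U\neg\beta)$, and globally by $\G\psi=\fm{false}\V\psi$. A \emph{safety formula} is built from literals and constants using only $\wedge$, $\vee$, $\X$ and $\V$.

A \emph{$k$-word-model} of $\varphi$ is a pair $(u,v)$ of words over $2^{\AP}$ with $v\neq\varepsilon$, $|uv|=k$ and $uv^\omega\models\varphi$. Distinct pairs are counted separately, even if they spell the same infinite word.

A \emph{$k$-tree} has a prefix-closed set $S\subseteq(2^I)^*$ of nodes of maximal length~$k$, a labeling $o\colon S\to2^O$, and a transition function $\tau\colon S\times2^I\to S$. Each node~$s$ is either an inner node, with $\tau(s,e)=se$ for all~$e$, or a leaf. At a leaf, each $\tau(s,e)$ is a prefix of $s$, possibly $s$ itself, and these transitions are the \emph{back-edges}. An input sequence $e_0e_1\cdots$ determines the path $s_0=\varepsilon$, $s_{i+1}=\tau(s_i,e_i)$, and the \emph{trace} whose $i$-th letter is $o(s_i)\cup e_i$. A \emph{$k$-tree-model} of $\varphi$ is a $k$-tree all of whose traces satisfy~$\varphi$. A node is named by the only simple path from the root to it, so distinct $k$-trees are not isomorphic. Thus we count tree-models up to isomorphism, as in~\cite{TZ14}.

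An instance of a counting problem consists of $\varphi$, $k$, $I$ and $O$. As in the reductions of~\cite{TZ14}, the propositions depend on the instance.

At each position of a word, we read a tuple $\bar a=(a_0,\dots,a_{n-1})$ of formulas as a number modulo $2^n$, with least significant bit~$a_0$. We write $[\bar a=\bar b]$ and $[\bar a=j]$ for the bitwise comparisons with another tuple and with a constant. With $\oplus$ denoting exclusive or, we put
\[
[\bar b=\bar a+1]\;=\;\bigwedge_{i<n}\Bigl(b_i\leftrightarrow\bigl(a_i\oplus\bigwedge_{j<i}a_j\bigr)\Bigr).
\]
For a tuple $\bar c$ of $m$ output propositions, let
\[
\fm{Clock}\;=\;[\bar c=0]\wedge\G[\X\bar c=\bar c+1].
\]
This formula says that $\bar c$ has the value $i\bmod 2^m$ at every position~$i$.

\begin{lemma}\label{lem:clock}\hfill
\begin{enumerate}
\item The $2^m$-word-models of $\fm{Clock}$ are the pairs $(\varepsilon,v)$ in which $\bar c$ takes the values $0,\dots,2^m-1$ along $v$.
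\item The $(2^m-1)$-tree-models of $\fm{Clock}$ are the complete trees of that height in which $\bar c$ gives the depth of each node and all back-edges lead to the root.
\end{enumerate}
\end{lemma}

\begin{proof}
The listed structures are clearly models. Conversely, in a word-model $(u,v)$, the positions $|u|$ and $|uv|$ carry the same letter. So $2^m$ divides $|v|$, and $u=\varepsilon$. In a tree-model, $\bar c$ has the value $d$ at depth~$d$. If a back-edge leads from depth $d$ to depth $d'\le d$, then $2^m$ divides $d+1-d'$. Hence $d=2^m-1$ and $d'=0$.\qed
\end{proof}

\section{Counting Complexity Classes}

We consider nondeterministic one-tape Turing machines all of whose runs terminate, and whose accepting states are terminal. A function is in $\sharpp$~\cite{Valiant79} if it counts the accepting runs of such a machine working in polynomial time. Allowing polynomial space, exponential time, exponential space or doubly-exponential time gives $\sharppspace$~\cite{Ladner89}, $\sharpexptime$, $\sharpexpspace$ and $\sharptwoexptime$. A function $f$ is \emph{hard} for a class if every function in the class equals $f\circ\rho$ for some polynomial-time computable~$\rho$.

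We now prepare the part that all reductions share. Fix a machine $\M$ and an input~$w$. Let $\M_w$ start on the blank tape, write $w$ deterministically, and then behave like $\M$, except that it idles forever once $\M$ accepts. An \emph{instruction} of $\M_w$ consists of a state and a scanned symbol, together with a new state, a new symbol and a head move in $\{-1,0,1\}$. Let $\iota$ be the first instruction executed. We say that $(W,H)$ \emph{suffices} if $W\ge3$ and every run of $\M_w$ visits at most $W$ tape cells and has fewer than $H$ steps that are not idle. No run of $\M$ repeats a configuration, since otherwise some run would be infinite. So $H$ can always be chosen at most exponential in a polynomial of $W$ and $|w|$.

Let $\Gamma$ consist of the tape symbols, including the blank $\blank$, and the instructions of $\M_w$. We describe a configuration, together with the instruction it is about to execute, by writing that instruction in place of the scanned symbol. Define $R\subseteq\Gamma^4$ as follows. Given three adjacent letters $\alpha,\beta,\gamma$, let $a$ be the symbol written by $\beta$ if $\beta$ is an instruction, and let $a=\beta$ otherwise.
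\begin{itemize}
\item Suppose that exactly one of $\alpha,\beta,\gamma$ is an instruction, and that after it the head is on the middle cell, in state~$q$. Then $(\alpha,\beta,\gamma,\delta)\in R$ if and only if $\delta$ is an instruction for state $q$ and scanned symbol~$a$.
\item In all other cases, $(\alpha,\beta,\gamma,\delta)\in R$ if and only if $\delta=a$.
\end{itemize}
An \emph{array} is a map $t\colon\{0,\dots,H-1\}\times\ZW\to\Gamma$. Its cell $(y,x)$ is \emph{correct} if one of the following holds:
\begin{itemize}
\item $y=0$, $x=0$ and $t(y,x)=\iota$;
\item $y=0$, $x\ne0$ and $t(y,x)=\blank$;
\item $y>0$ and $\bigl(t(y-1,x-1),\,t(y-1,x),\,t(y-1,x+1),\,t(y,x)\bigr)\in R$.
\end{itemize}
A \emph{table} is an array all of whose cells are correct.

\begin{lemma}\label{lem:table}
If $(W,H)$ suffices, then the number of tables equals the number of accepting runs of $\M$ on~$w$.
\end{lemma}

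\begin{proof}
Suppose that a row describes a configuration and an instruction, on a cyclic tape of length~$W$. By the definition of $R$, the rows that may follow it are exactly those describing the resulting configuration and an instruction applicable to it. By induction, the tables correspond bijectively to the sequences of $H$ instructions that $\M_w$ can execute from the start. Closing the tape into a cycle does not affect this, as no run visits more than $W$ cells. Each such sequence contains an idle step, so it consists of an accepting run followed by idling. Conversely, each accepting run extends to exactly one such sequence.\qed
\end{proof}

In every reduction, the output propositions are the clock bits $\bar c$ and the letters of~$\Gamma$. Put
\[
\fm{Base}=\fm{Clock}\wedge\G\bigwedge_{\gamma\ne\gamma'}\neg(\gamma\wedge\gamma'),
\qquad
\fm{cell}=\bigvee_{\gamma\in\Gamma}\gamma .
\]
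Let $\fm{top}$ and $\fm{zero}$ be formulas. Let $A,B,C,D$ be formulas with a hole $\hole$, and write $A(\gamma)$ for the result of filling the hole with~$\gamma$. Define
\begin{align*}
\fm{Rule}(\fm{top},\fm{zero};A,B,C,D)={}&\bigl(\fm{top}\wedge\fm{zero}\wedge D(\iota)\bigr)\vee\bigl(\fm{top}\wedge\neg\fm{zero}\wedge D(\blank)\bigr)\\
&\vee\Bigl(\neg\fm{top}\wedge\bigvee_{(\alpha,\beta,\gamma,\delta)\in R}A(\alpha)\wedge B(\beta)\wedge C(\gamma)\wedge D(\delta)\Bigr).
\end{align*}
At a given position, we say that $A$ \emph{reads} the letter $\alpha$ if $A(\gamma)$ holds exactly for $\gamma=\alpha$. We say that the rule \emph{inspects} the cell $(y,x)$ of an array $t$ if
\begin{itemize}
\item $\fm{top}$ holds just if $y=0$, and $\fm{zero}$ holds just if $x=0$,
\item $D$ reads $t(y,x)$, and
\item if $y>0$, then $A,B,C$ read $t(y-1,x-1)$, $t(y-1,x)$, $t(y-1,x+1)$.
\end{itemize}
In this case, the rule holds if and only if the cell is correct.

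Each reduction outputs a formula $\fm{Base}\wedge\fm{Place}\wedge\fm{Check}$. The models of the first two conjuncts correspond bijectively to the arrays, and $\fm{Check}$ demands that the rule inspecting each cell holds. By Lemma~\ref{lem:table}, the formula then has as many models as $\M$ has accepting runs on~$w$. The operators $\leftrightarrow$, $\oplus$ and $\U$ will be nested only to a bounded depth, so negation normal forms can be computed in polynomial time.

\section{Counting Word-Models}

One formula and one machine handle both encodings of the bound.

\subsection{The Case of Unary Encodings}

\begin{theorem}\label{thm:wordunary}
Counting the $k$-word-models of an LTL formula, with $k$ in unary, is $\sharpp$-complete. It is hard already for safety formulas.
\end{theorem}

\begin{proof}
For hardness, let $\M$ run in polynomial time. Choose polynomially bounded $W=2^\ell$ and $H=2^h$ that suffice. Let $I=\emptyset$, $m=\ell+h$ and $k=2^m=WH$. Split $\bar c$ into its $\ell$ low bits $\bar x$ and its $h$ high bits $\bar y$, and let $\fm{Place}=\G\,\fm{cell}$. By Lemma~\ref{lem:clock}, the $k$-word-models of $\fm{Base}\wedge\fm{Place}$ correspond bijectively to the arrays: the prefix is empty, and the period holds $t(y,x)$ at position $yW+x$. Let
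\begin{align*}
\fm{Check}=\G\Bigl([\bar x=0]\to\bigwedge_{j<W}\fm{Rule}\bigl(&\X^W[\bar y=0],\ j=0;\\
&\X^{(j-1)\bmod W}\hole,\ \X^{j}\hole,\ \X^{(j+1)\bmod W}\hole,\ \X^{W+j}\hole\bigr)\Bigr),
\end{align*}
where ``$j=0$'' is a Boolean constant. The premise holds at the positions $nW$. There, the $j$-th rule inspects the cell $((n+1)\bmod H,\,j)$. So $\fm{Check}$ holds if and only if the array is a table. The whole formula has size polynomial in $|w|$, $W$ and $h$, and its negation normal form is a safety formula.

For membership, we use the backward procedure of~\cite{TZ14}. Write $\varphi$ using only $\X$, $\U$ and Boolean connectives. For a word $\sigma$, let $T_i$ be the set of subformulas of $\varphi$ that hold at position~$i$. Then $T_i=\mathrm{pre}(\sigma_i,T_{i+1})$, where $\mathrm{pre}$ evaluates the subformulas bottom-up, using the truth tables and
\begin{align*}
\X\psi\in T_i&\iff\psi\in T_{i+1},\\
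\alpha\U\beta\in T_i&\iff\beta\in T_i,\text{ or }\alpha\in T_i\text{ and }\alpha\U\beta\in T_{i+1}.
\end{align*}
The machine guesses $j<k$ and a set $C_k$ of subformulas. For $i=k-1,\dots,0$, it guesses $\sigma_i$ and computes $C_i=\mathrm{pre}(\sigma_i,C_{i+1})$. It accepts if
\begin{enumerate}
\item[(a)] $C_j=C_k$,
\item[(b)] for each $\alpha\U\beta\in C_k$, there is an $i$ with $j\le i<k$ and $\beta\in C_i$, and
\item[(c)] $\varphi\in C_0$.
\end{enumerate}
Let $u=\sigma_0\cdots\sigma_{j-1}$, $v=\sigma_j\cdots\sigma_{k-1}$ and $\sigma=uv^\omega$. We claim that (a) and (b) hold if and only if $C_k=T_k$. If $C_k=T_k$, then $C_i=T_i$ for all $i\le k$. Both conditions follow, since $T_{i+|v|}=T_i$ for $i\geq j$.

Conversely, assume (a) and (b). Extend the sequence of the $C_i$ periodically, so that $C_i=\mathrm{pre}(\sigma_i,C_{i+1})$ for all~$i$. We show by induction on $\psi$ that $\psi\in C_i$ if and only if $\psi\in T_i$. Only $\psi=\alpha\U\beta$ needs an argument. If $\psi\in T_i$, then $\psi\in C_i$ follows by going backwards from a position that witnesses~$\beta$. If $\psi\in C_i$, then $\psi$ and $\alpha$ stay in the sets until $\beta$ appears. If $\beta$ never appeared, then $\psi$ would lie in the recurring set $C_k$. By (b), $\beta$ would then appear infinitely often, a contradiction.

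So every $k$-word-model has exactly one accepting run, and no other pair has any. The machine runs in time polynomial in $k+|\varphi|+|\AP|$.\qed
\end{proof}

\subsection{The Case of Binary Encodings}

\begin{theorem}\label{thm:wordbinary}
Counting the $k$-word-models of an LTL formula, with $k$ in binary, is $\sharppspace$-complete. It is hard already for safety formulas.
\end{theorem}

\begin{proof}
If $\M$ uses polynomial space, then $W$ and $h$ can be chosen polynomial. So the formula above and the binary encoding of $k=W2^h$ still have polynomial size. The machine above needs only polynomial space. It stores $i$, $j$, $C_k$, the current letter and set, and the union of the sets computed for indices from $k-1$ down to~$j$.\qed
\end{proof}

\section{Counting Tree-Models}

In both reductions, $I=\{r\}$ and $k=2^m-1$. We write the directions $\emptyset$ and $\{r\}$ as $0$ and $1$, and put $\fm{leaf}=[\bar c=k]$. By Lemma~\ref{lem:clock}, a path in a model of $\fm{Base}$ is a sequence of \emph{passes}. Each pass runs from the root to a leaf and occupies $k+1$ positions, and the inputs choose the passes independently of each other.

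For the upper bounds, we use the following theorem of Vardi and Wolper~\cite{VW94}. Given $\varphi$, one can compute, in time exponential in $|\varphi|+|\AP|$, a nondeterministic B\"uchi automaton over $2^{\AP}$ that accepts exactly the words violating~$\varphi$. Let $Q$, $Q_0$ and $F$ be its sets of states, initial states and accepting states. Its \emph{product} with a $k$-tree has an edge from $(s,q)$ to $(\tau(s,e),q')$ for each direction $e$ and each transition from $q$ to $q'$ on $o(s)\cup e$. This edge is \emph{marked} if $q\in F$, and a path with infinitely many marked edges is \emph{bad}. The tree is a model of $\varphi$ if and only if no bad path starts in $\{\varepsilon\}\times Q_0$. This can be decided in time polynomial in the size of the product.

\subsection{The Case of Unary Encodings}

\begin{theorem}\label{thm:treeunary}
Counting the $k$-tree-models of an LTL formula, with $k$ in unary, is $\sharpexptime$-complete. It is hard already for safety formulas.
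\end{theorem}

\begin{proof}
For hardness, let $\M$ run in exponential time. Choose polynomially bounded $\ell$ and $h$ such that $(W,H)=(2^\ell,2^h)$ suffices. Increase $h$ until $k=\ell+h$ has the form $2^m-1$, which at most doubles~$k$. Let $\fm{Place}=\G(\fm{cell}\leftrightarrow\fm{leaf})$. By Lemma~\ref{lem:clock}, the $k$-tree-models of $\fm{Base}\wedge\fm{Place}$ correspond bijectively to the arrays: $t(y,x)$ labels the leaf whose first $\ell$ directions spell $x$ and whose last $h$ directions spell~$y$.

For $n=0,1,2,3$, the coordinates and the letter of the leaf reached in pass~$n$ are given, at position $0$, by
\[
\bar x_n=\bigl(\X^{n(k+1)+i}r\bigr)_{0\le i<\ell},\qquad
\bar y_n=\bigl(\X^{n(k+1)+i}r\bigr)_{\ell\le i<k},\qquad
L_n=\X^{n(k+1)+k}\hole .
\]
Let
\begin{align*}
\fm{Window}={}&[\bar y_0=\bar y_1]\wedge[\bar y_2=\bar y_1]\wedge[\bar y_3=\bar y_1+1]\\
&\wedge[\bar x_1=\bar x_0+1]\wedge[\bar x_2=\bar x_1+1]\wedge[\bar x_3=\bar x_1],\\
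\fm{Check}={}&\fm{Window}\to\fm{Rule}\bigl([\bar y_3=0],[\bar x_3=0];L_0,L_1,L_2,L_3\bigr).
\end{align*}
On a trace that satisfies $\fm{Window}$, the rule inspects the cell reached in pass~$3$, and every cell is reached in this way on some such trace. So all traces satisfy $\fm{Check}$ if and only if the array is a table. The whole formula has polynomial size, and its negation normal form is a safety formula.

For membership, guess a $k$-tree, listing its nodes in lexicographic order, and test the product for bad paths. Each tree is guessed by exactly one run. It has at most $(k+1)2^{|I|k}$ nodes, so the machine runs in exponential time.\qed
\end{proof}

\subsection{The Case of Binary Encodings}

Now a branch is long enough to hold whole rows, but the number of a row has exponentially many bits. The in-order layout lets us find two consecutive rows without comparing their numbers.

\begin{theorem}\label{thm:treebinary}
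Counting the $k$-tree-models of an LTL formula, with $k$ in binary, is $\sharpexpspace$-hard, already for safety formulas, and it is in $\sharptwoexptime$.
\end{theorem}

\begin{proof}
For hardness, let $\M$ use exponential space. Choose polynomially bounded $\ell$ and $g$ such that $W=2^\ell$ and $H=2^h-1$ suffice, where $h=2^g$. Let $m=\ell+g$, so that $k=Wh-1$ has $m$ bits. Let $\bar x$ be the $\ell$ low bits of $\bar c$, and put $\fm{end}=[\bar x=W-1]$.

\smallskip\noindent\emph{Storing the array.} Let
\[
\fm{Place}=\fm{cell}\wedge\G\Bigl(\X\fm{cell}\leftrightarrow\bigl(\fm{leaf}\vee(\fm{cell}\wedge(\fm{end}\vee\neg r))\bigr)\Bigr).
\]
In a model of $\fm{Base}$, this says that the nodes carrying a letter of $\Gamma$ are exactly
\[
\langle z,x\rangle=0^{W-1}z_1\cdots0^{W-1}z_j\,0^x
\qquad\bigl(z=z_1\cdots z_j\in\{0,1\}^j,\ j<h,\ x<W\bigr).
\]
For fixed $z$, these $W$ nodes form a path, which we call \emph{block}~$z$. Block $z$ stores the row $y$ whose $h$-bit expansion, most significant bit first, is $z01\cdots1$. Here the run of ones may be empty, and $t(y,x)$ labels $\langle z,x\rangle$. For example, if $h=2$, then the blocks $0,\varepsilon,1$ store the rows $0,1,2$. Every $y<H$ has exactly one such expansion. So, by Lemma~\ref{lem:clock}, the $k$-tree-models of $\fm{Base}\wedge\fm{Place}$ correspond bijectively to the arrays.

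Call a pass \emph{full} if all of its nodes carry a letter. A full pass crosses $h$ blocks. The input at the last node of a block is the \emph{turn} taken in that block; the final turn is the input at the leaf. The $h$ turns are arbitrary. They spell a number $y\le H$, and the blocks crossed are the proper prefixes of its expansion. Therefore:
\begin{itemize}
\item If $y<H$, then $y=z01\cdots1$ for some $z$. So the block in which the last $0$-turn is taken stores row~$y$.
\item If $y>0$, then $y=z10\cdots0$ and $y-1=z01\cdots1$ for some $z$. So the block in which the last $1$-turn is taken stores row~$y-1$.
\end{itemize}

\noindent\emph{Inspecting a cell.} The formula $\Fp\psi=\neg\fm{leaf}\U\psi$ says that $\psi$ holds now or later in the current pass. With $\fm{turn}_0=\fm{end}\wedge\neg r$ and $\fm{turn}_1=\fm{end}\wedge r$, let
\[
\fm{last}_b=\neg\fm{end}\U\bigl(\fm{turn}_b\wedge(\fm{leaf}\vee\neg\X\Fp\fm{turn}_b)\bigr).
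\]
On a full pass, $\fm{last}_b$ holds exactly in the block in which the last $b$-turn is taken. The column is chosen by the $\ell$ inputs that follow the first pass. They spell an arbitrary number $x<W$, and the tuple
\[
\bar p=\bigl(\Fp(\fm{leaf}\wedge\X^{i+1}r)\bigr)_{0\le i<\ell}
\]
has the value $x$ at every position of the first pass. Now let
\begin{align*}
A&=\Fp(\fm{last}_1\wedge[\bar p=\bar x+1]\wedge\hole), &
B&=\Fp(\fm{last}_1\wedge[\bar x=\bar p]\wedge\hole),\\
C&=\Fp(\fm{last}_1\wedge[\bar x=\bar p+1]\wedge\hole), &
D&=\Fp(\fm{last}_0\wedge[\bar x=\bar p]\wedge\hole),
\end{align*}
and
\[
\fm{Check}=(\neg\Fp\neg\fm{cell}\wedge\Fp\fm{turn}_0)\to\fm{Rule}\bigl(\neg\Fp\fm{turn}_1,[\bar p=0];A,B,C,D\bigr).
\]
The premise says that the first pass is full and that its turns spell some $y<H$. In that case, $\neg\Fp\fm{turn}_1$ holds just if $y=0$, and by the two facts above the rule inspects the cell $(y,x)$. Every cell arises from some trace. So all traces satisfy $\fm{Check}$ if and only if the array is a table.

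The whole formula has polynomial size. In its negation normal form, the left argument $\alpha$ of every until is $\neg\fm{leaf}$ or $\neg\fm{end}$. Under $\fm{Clock}$, both are false infinitely often, so $\alpha\U\beta$ can be replaced by $\beta\V(\alpha\vee\beta)$. As the nesting depth of $\U$ is bounded, this gives an equivalent safety formula of polynomial size.

For membership, the machine of Theorem~\ref{thm:treeunary} runs in doubly-exponential time when $k$ is given in binary.\qed
\end{proof}

This completes the proof of the results of~\cite{TZ14} listed in the introduction. To close the gap, we observe that a path can leave a subtree only towards an ancestor. So a finished subtree can be replaced by a summary of exponential size.

\begin{theorem}\label{thm:gap}
Counting the $k$-tree-models of an LTL formula, with $k$ in binary, is in $\sharpexpspace$, and hence $\sharpexpspace$-complete.
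\end{theorem}

\begin{proof}
Let $s$ be a node of depth~$d$. A path in the product is \emph{below $s$} if each of its edges starts at a node in the subtree rooted at~$s$. The \emph{summary} of $s$ consists of two sets:
\begin{itemize}
\item $\mathrm{Exit}(s)$ contains $(q,j,q',b)$ if $j<d$ and some path below $s$ leads from $(s,q)$ to $(s',q')$, where $s'$ is the ancestor of $s$ at depth $j$, and the bit $b$ tells whether this path has a marked edge.
\item $\mathrm{Bad}(s)$ contains $q$ if a bad path below $s$ starts in $(s,q)$.
\end{itemize}
A summary has $O((k+1)|Q|^2)$ entries, and the tree is a model if and only if $\mathrm{Bad}(\varepsilon)\cap Q_0=\emptyset$.

To compute the summary of $s$, build a graph $G_s$, with parallel edges allowed. Its vertices are the pairs in $\{0,\dots,d\}\times Q$ and a vertex $\infty$, which has a marked self-loop. For each direction $e$ and each transition from $q$ to $q'$ on $o(s)\cup e$, add the following edges.
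\begin{itemize}
\item If $s$ is a leaf and $\tau(s,e)$ has depth $j$, add an edge from $(d,q)$ to $(j,q')$. Mark it if $q\in F$.
\item If $s$ is an inner node, then for each $(q',j,q'',b)\in\mathrm{Exit}(se)$ add an edge from $(d,q)$ to $(j,q'')$. Mark it if $q\in F$ or $b=1$. If $q'\in\mathrm{Bad}(se)$, also add an edge from $(d,q)$ to~$\infty$.
\end{itemize}
Consider a path below $s$ that starts at $s$ and is either bad or ends at a proper ancestor of~$s$. Cut it at its visits to~$s$. Each finite piece is a back-edge of $s$, or a step to a child $se$ followed by a path below $se$ that ends at a proper ancestor of~$se$. An infinite last piece is a step to a child $se$ followed by a bad path below~$se$. These are exactly the pieces that the edges leaving $\{d\}\times Q$ record, and conversely such edges can be expanded into pieces.

Hence $(q,j,q',b)\in\mathrm{Exit}(s)$ if and only if $j<d$ and $G_s$ has a path from $(d,q)$ to $(j,q')$ for which $b$ tells whether it has a marked edge. Likewise, $q\in\mathrm{Bad}(s)$ if and only if $G_s$ has a bad path from $(d,q)$. Both conditions can be tested in time polynomial in the size of~$G_s$.

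The machine guesses the tree recursively. At each node, it guesses the label and whether the node is a leaf, which is forced at depth~$k$. At a leaf, it guesses the depths of the targets of the back-edges. At an inner node, it processes the children in a fixed order and keeps only their summaries. It then returns the summary of the node. The machine accepts if depth $k$ was reached and $\mathrm{Bad}(\varepsilon)\cap Q_0=\emptyset$. All runs terminate, and each $k$-tree is guessed by exactly one run. The recursion has at most $k+1$ levels, each holding one label and at most $2^{|I|}$ summaries. So the space used is exponential in the size of the instance.\qed
\end{proof}

\section{Discussion}

The four counting problems are complete for $\sharpp$, $\sharppspace$, $\sharpexptime$ and $\sharpexpspace$, respectively. The lower bounds use only words with an empty prefix, and complete binary trees whose back-edges all lead to the root. The machines for the upper bounds can restrict their guesses to these shapes. So the classification does not change if only such models are counted: the freedom to choose a prefix, an unbalanced tree or the targets of the back-edges does not make counting harder.

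Our reductions rely on the fact that a model has no cycle longer than the period of the counter, and that its underlying tree determines which nodes a back-edge can reach. We have not considered the variant that counts arbitrary transition systems of a given size, for which we refer to~\cite{TZ18}.

\end{document}
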